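\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ql}{\mathbb{Q}_l}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title[Lefschetz Numbers and Automorphisms of Cyclic Coverings]
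{Lefschetz Numbers and Automorphisms of Finite Cyclic Coverings of Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyu and Pan proved that the automorphisms of a smooth cyclic covering of $\PP^n$, $n\geq 2$, other than a quadric, are detected by its middle cohomology. We give a short proof which is the same in every characteristic. Its main step computes the Lefschetz number of a linear automorphism, tame or wild, from the Jordan form of its matrix. No deformation theory, infinitesimal Torelli theorem, crystalline cohomology or lifting to characteristic zero is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Torelli theorem recovers an isomorphism of varieties from its effect on cohomology. The uniqueness part of such a statement is a question about a single variety.

\begin{question}\label{question}
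Let $X$ be a smooth projective variety of dimension $n$. Is an automorphism of $X$ determined by its action on $H^n(X)$?
\end{question}

For complete intersections this was studied by Javanpeykar and Loughran \cite{JL}, with a view to level structures, and by Chen, Pan and Zhang \cite{CPZ}. For cyclic coverings of projective spaces the answer is the following theorem of Lyu and Pan \cite[Theorems 1.2 and 1.3]{LP}, which we prove anew.

\begin{theorem}\label{main}
Let $K$ be an algebraically closed field, and let $l$ be a prime invertible in $K$. Let $f:X\to\PP^n_K$, $n\geq 2$, be a smooth cyclic covering of degree at least two which is not a quadric hypersurface. Then $\Aut(X)$ acts faithfully on $H^n_{\text{\'et}}(X,\Ql)$. If $K=\CC$, it acts faithfully on $H^n(X,\CC)$.
\end{theorem}

Over $\CC$, the proof in \cite{LP} uses the infinitesimal Torelli theorem to deform a cohomologically trivial automorphism to a very general covering, whose automorphisms are known. In characteristic $p$, it lifts the automorphism to the Witt ring by a crystalline criterion. This requires the degeneration of the Hodge--de Rham spectral sequence and an infinitesimal Torelli theorem in characteristic $p$. Surfaces need further arguments. The proof in \cite{CPZ} follows the same plan.

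Our strategy comes from Javanpeykar and Loughran \cite[\S2]{JL}: compute the Lefschetz number of the automorphism, and show by an estimate that it differs from that of the identity. They do this for tame automorphisms of hypersurfaces, where the Lefschetz number is the Euler characteristic of the smooth fixed locus. The resulting trace formula is due to Ch\^enevert \cite{Che}, and Bini and van Geemen \cite{BvG} extended it to complex cyclic coverings. As is pointed out at the end of \cite[\S2]{JL}, the argument fails for wild automorphisms, whose fixed schemes can be singular.

We remove this obstacle by replacing the fixed scheme with the logarithmic fixed scheme of Kato and Saito \cite{KS}, taken along the ramification divisor. For an automorphism given by a matrix $A$, this is the preimage of a scheme of eigenvectors of $A$ which does not depend on the equation of the branch divisor. Its Segre class can be computed by shortening the Jordan blocks one step at a time. The outcome is Theorem \ref{trace}, a trace formula for arbitrary $A$. We have not found it in the literature for non-diagonalizable $A$.

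Section \ref{sec:cov} collects two elementary lemmas on cyclic coverings. Section \ref{sec:trace} proves the trace formula, and Section \ref{sec:aut} deduces Theorem \ref{main}. We rely only on textbook facts about \'etale cohomology, Picard schemes and intersection theory. In particular, we do not need to know that $\Aut(X)$ is finite.

\section{Finite Cyclic Coverings}\label{sec:cov}

Let $p\geq 0$ be the characteristic of $K$. We write $H^i(X)$ for $H^i_{\text{\'et}}(X,\Ql)$ and ignore Tate twists.

\begin{definition}\label{def}
Let $k,m\geq 1$, let $d=km$, and let $F(x_0,\dots,x_n)$ be a nonzero form of degree $d$. View the total space $\VV$ of $\OO_{\PP^n}(m)$ as the space of pairs $(x,y)$ with $x\neq0$, modulo $(x,y)\sim(tx,t^my)$. The $k$-fold cyclic covering branched along $D=\{F=0\}$ is
\[
f:X=\{y^k=F(x)\}\longrightarrow \PP^n,\qquad (x,y)\mapsto x.
\]
\end{definition}

We put $\OO_X(1)=f^*\OO_{\PP^n}(1)$ and denote its first Chern class by $h$. The divisor $R=\{y=0\}\subset X$ is ample and maps isomorphically onto $D$. The normal bundle of $X$ in $\VV$ is $\OO_X(d)$, and
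\begin{equation}\label{push}
f_*\OO_X=\bigoplus_{i=0}^{k-1}\OO_{\PP^n}(-im).
\end{equation}
If $m=1$, then $X$ is a hypersurface of degree $d$ in $\PP^{n+1}$. A matrix $A\in\GL_{n+1}(K)$ with $F\circ A=F$ defines an automorphism
\[
g_A:X\to X,\qquad (x,y)\mapsto (Ax,y).
\]

For the rest of this section $X$ is as in Theorem \ref{main}. Thus $X$ is smooth, $n\geq2$, $k\geq2$ and $d\geq3$.

\begin{lemma}\label{smooth}
The divisor $D$ is smooth, and $k$ is invertible in $K$.
\end{lemma}

\begin{proof}
The differential of $y^k-F$ vanishes above any singular point of $D$, so there is none. Suppose that $p$ divides $k$. Then Euler's relation reads $\sum x_i\partial_iF=0$. A regular sequence of forms of degree $d-1\geq2$ has no linear syzygy, so the $\partial_iF$ have a common zero in $\PP^n$. Above it $X$ is singular, a contradiction.
\end{proof}

Fix a primitive $k$-th root of unity $\zeta$, and $\lambda\in K$ with $\lambda^m=\zeta^{-1}$. The group of covering transformations is generated by $\tau:(x,y)\mapsto(x,\zeta y)$. Note that $\tau=g_{\lambda\Id}$, and that $\tau$ is the identity on $R$.

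\begin{lemma}\label{pic}
\begin{enumerate}[(i)]
\item For $i\neq n$, the map $f^*:H^i(\PP^n)\to H^i(X)$ is bijective.
\item A numerically trivial line bundle on $X$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be $\Ql$, or $\mu_q$ for a prime $q\neq p$. Since $X\setminus R$ is smooth and affine, $H^i_c(X\setminus R,\Lambda)=0$ for $i<n$ \cite[VI, \S7]{Mil}. For such $i$, the group $H^i(X,\Lambda)$ embeds in $H^i(R,\Lambda)$, and so $\tau$ acts trivially on it. As $H^i(X)^\tau=H^i(\PP^n)$, this gives (i) for $i<n$. Poincar\'e duality gives it for $i>n$.

By (\ref{push}) we have $H^1(X,\OO_X(j))=0$ for all $j$. In particular $\Pic^0(X)=0$. A numerically trivial bundle has a nonzero power in $\Pic^0(X)$ \cite[Theorem 9.6.3]{Kle}, so it is torsion. It therefore suffices to show that a line bundle $\MM$ with $\MM^q\simeq\OO_X$, $q$ prime, is trivial.

Suppose that $q\neq p$. Since $\Pic(X)[q]=H^1(X,\mu_q)$, there is an isomorphism $\tau^*\MM\simeq\MM$. Scale it to be the identity on the connected divisor $R$. Its $k$-th iterate is then the scalar $1$, so $\langle\tau\rangle$ acts on $\MM$. At a point of $R$, averaging a local generator of $\MM$ gives an invariant local generator. Away from $R$ the action on $X$ is free. Hence $\MM$ descends to $\PP^n$, and being torsion it is trivial.

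Suppose that $q=p$. The bundle $\Omega^1_\VV|_X$ is an extension of $\OO_X(-m)$ by $f^*\Omega^1_{\PP^n}\subset\OO_X(-1)^{n+1}$, so it has no nonzero section. As $H^1(X,\OO_X(-d))=0$, the conormal sequence gives $H^0(X,\Omega^1_X)=0$. We conclude by the classical argument with logarithmic differentials. The transition functions of $\MM$ satisfy $u_{ij}^p=v_i/v_j$ for some units $v_i$. The forms $\mathrm{d}v_i/v_i$ glue, and therefore vanish. Thus $v_i=w_i^p$ for units $w_i$, and $u_{ij}=w_i/w_j$.
\end{proof}

\section{Intersection Theory and the Trace Formula}\label{sec:trace}

For an automorphism $g$ of a smooth projective variety $X$, put
\[
L(g,X)=\sum_i(-1)^i\Tr(g^*\mid H^i(X)).
\]
By the Lefschetz trace formula \cite[VI, Theorem 12.3]{Mil}, this is the intersection number of the graph of $g$ with the diagonal of $X\times X$.

We write $s(Z,P)$ for the Segre class of a closed subscheme $Z$ of a variety $P$, and $\int$ for the degree of the zero-dimensional part of a class. Besides the functoriality of these classes and of intersection products, we use three facts from \cite{Ful}. In each of them $P$ is a smooth variety, not necessarily complete.

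\begin{enumerate}[(a)]
\item If $Y\subset P$ is a smooth complete subvariety and $\Gamma\subset P$ is a subvariety of complementary dimension, their intersection number is
\[
(Y\cdot\Gamma)_P=\int c(N_{Y/P})\cap s(Y\cap\Gamma,\Gamma)
\]
\cite[Proposition 6.1(a)]{Ful}.
\item The class $c_*(Z)=c(T_P)\cap s(Z,P)\in A_*(Z)$ depends only on the scheme $Z$, and not on the closed embedding $Z\subset P$ \cite[Example 4.2.6]{Ful}.
\item If $t\neq0$ is a regular function on $P$ with zero scheme $H$, and the ideals of $Z,Z'\subset P$ satisfy $I_Z=t\cdot I_{Z'}$, then $s(Z,P)=[H]+s(Z',P)$ in $A_*(Z)$. This is the residual formula \cite[Proposition 9.2]{Ful}. Its other terms vanish because $\OO_P(H)$ is trivial.
\end{enumerate}

The first lemma is a special case of the Lefschetz formula for open varieties of Kato and Saito \cite[\S2]{KS}, and the variety $W$ below is their log product. This case has a direct proof.

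\begin{lemma}\label{log}
Let $X$ be a smooth projective variety, $\LL$ a line bundle on $X$, and $y$ a section of $\LL$ whose zero scheme $R$ is a smooth divisor. Let $g$ be an automorphism of $X$, and let $\gamma:\LL\to g^*\LL$ be an isomorphism with $\gamma(y)=g^*y$. Let $Z\subset X$ be the closed subscheme on which both $g$ and $\gamma$ are the identity. Then
\[
L(g,X)-L(g,R)=\int\frac{c(T_X)}{c(\LL)}\cap s(Z,X).
\]
\end{lemma}

\begin{proof}
Let $\pi:Q\to X\times X$ be the $\Gm$-torsor of triples $(a,b,u)$, where $u:\LL_a\to\LL_b$ is an isomorphism. Let $W\subset Q$ be the divisor $u\,y(a)=y(b)$. It is smooth: differentiate the equation in $u$ where $y(b)\neq0$, and in $b$ where $y(b)=0$. It contains the copy $\Delta=\{(a,a,\Id)\}$ of $X$, which $\pi$ maps isomorphically onto the diagonal.

The preimage in $Q$ of the graph of $g$ is
\[
\Sigma=\{(a,ga,v\gamma_a)\mid a\in X,\ v\in\Gm\}\simeq X\times\Gm .
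\]
On $\Sigma$ the equation of $W$ becomes $(v-1)y(ga)=0$. So $W$ cuts out on $\Sigma$ the sum of $\Gamma=X\times\{1\}$ and $\Sigma_R=R\times\Gm$. Pulling the graph back along $\Delta\subset W\subset Q\to X\times X$, we obtain
\begin{equation}\label{split}
L(g,X)=(\Delta\cdot\Sigma)_Q=(\Delta\cdot\Gamma)_W+(\Delta\cdot\Sigma_R)_W.
\end{equation}

The variety $Q_R=\pi^{-1}(R\times R)$ is the smooth divisor $y(a)=0$ of $W$. It contains $\Sigma_R$, and it meets $\Delta$ transversally in a copy $\Delta_R$ of $R$. Hence
\[
(\Delta\cdot\Sigma_R)_W=(\Delta_R\cdot\Sigma_R)_{Q_R}=L(g,R),
\]
where the last step is the first equality of (\ref{split}) for $R$.

Finally, $\Delta\cap\Gamma$ is the subscheme $Z$ of $\Gamma\simeq X$. The bundle $N_{\Delta/Q}$ is an extension of $T_X$ by a trivial bundle, and $N_{W/Q}|_\Delta=\LL$. Thus $c(N_{\Delta/W})=c(T_X)/c(\LL)$, and (a) shows that $(\Delta\cdot\Gamma)_W$ is the asserted integral.
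\end{proof}

Fix $d\geq1$. For $r\geq 0$ put
\[
e(r)=\frac{1-(1-d)^r}{d}=\int_{\PP^{r-1}}\frac{(1+h)^r}{1+dh},
\]
where $h$ is the hyperplane class and the second equality is the binomial theorem.

\begin{definition}
For a $K[t]$-module $M$ of finite dimension over $K$, put
\[
r_{\alpha,j}(M)=\dim\frac{(t-\alpha)^jM}{(t-\alpha)^{j+1}M},
\qquad
E(M)=\sum_{\alpha\in K,\ j\geq0}e\bigl(r_{\alpha,j}(M)\bigr).
\]
\end{definition}

Thus $r_{\alpha,j}(M)$ is the number of Jordan blocks of $t$ with eigenvalue $\alpha$ and size greater than $j$. These numbers add up to $\dim M$.

The projective $K$-scheme $\PP(M)=\Proj\Sym_{K[t]}M$ is the eigenscheme of $t$. Its relation to the Jordan form is studied in \cite{AEKP}. We need one of its characteristic numbers.

\begin{lemma}\label{eigen}
With $h=c_1(\OO_{\PP(M)}(1))$, we have
\[
\int(1+dh)^{-1}\cap c_*(\PP(M))=E(M).
\]
\end{lemma}

\begin{proof}
We use induction on $\dim M$, the case $M=0$ being trivial. Both sides are sums over the eigenvalues of $t$. After translating $t$, we may therefore assume that $M=\bigoplus_{i=1}^rK[t]/(t^{a_i})$ with all $a_i\geq1$.

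In $P=\PP^{r-1}\times\Aff^1$, the scheme $\PP(M)$ is defined by the equations $t^{a_i}x_i=0$. Similarly $\PP(tM)$ is defined by $t^{a_i-1}x_i=0$. By (c),
\[
s(\PP(M),P)=[\PP^{r-1}\times\{0\}]+s(\PP(tM),P).
\]
Multiply by $c(T_P)/(1+dh)=(1+h)^r/(1+dh)$ and take degrees. By (b) and the induction hypothesis, the right side gives $e(r)+E(tM)$, which is $E(M)$.
\end{proof}

\begin{theorem}\label{trace}
In the situation of Definition \ref{def}, assume that $D$ is smooth and that $k\geq1$ is invertible in $K$. Let $A\in\GL_{n+1}(K)$ satisfy $F\circ A=F$. Make the space $V$ of linear forms in $x_0,\dots,x_n$ a $K[t]$-module by letting $t$ act through $A$, and put $M_A=V/(t^m-1)V$. Then
\[
L(g_A,X)-L(g_A,R)=k\,E(M_A).
\]
\end{theorem}

\begin{proof}
We apply Lemma \ref{log} to $\LL=\OO_X(m)$. Its total space consists of the triples $(x,y,z)$ with $(x,y)\in X$, modulo $(x,y,z)\sim(tx,t^my,t^mz)$. The map $\gamma(x,y,z)=(Ax,y,z)$ preserves the section $z=y$.

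Consider a point $(x,y)$ of $X$ with values in a local $K$-algebra. It lies in $Z$ if and only if $(Ax,y,1)\sim(x,y,1)$, that is, if and only if
\begin{equation}\label{fixed}
Ax=tx\quad\text{and}\quad t^m=1\qquad\text{for some } t.
\end{equation}
These equations define $\PP(M_A)$ in $\PP^n\times\Aff^1$. Since $x$ determines $t$, the projection $\PP(M_A)\to\PP^n$ is a proper monomorphism, hence a closed immersion. As (\ref{fixed}) does not involve $y$, we have $Z=f^{-1}(\PP(M_A))$ as schemes. The map $f$ is flat, so $s(Z,X)=f^*s(\PP(M_A),\PP^n)$ \cite[Proposition 4.2(b)]{Ful}.

The embedding $X\subset\VV$ gives $c(T_X)=(1+h)^{n+1}(1+mh)/(1+dh)$, while $c(\LL)=1+mh$. Since $f$ has degree $k$, Lemma \ref{log} yields
\[
L(g_A,X)-L(g_A,R)=k\int\frac{(1+h)^{n+1}}{1+dh}\cap s(\PP(M_A),\PP^n).
\]
By (b) and Lemma \ref{eigen}, the integral equals $E(M_A)$.
\end{proof}

\begin{remark}\label{hyp}
For $k=1$ we have $(X,R)\simeq(\PP^n,D)$ and $m=d$. So for every smooth hypersurface $D\subset\PP^n$ of degree $d$, the theorem says that
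\[
L(g_A,D)=n+1-E\bigl(V/(t^d-1)V\bigr).
\]
For diagonalizable $A$ over $\CC$ this is Ch\^enevert's formula \cite[Corollary 2.5]{Che}.
\end{remark}

\section{Automorphisms in Arbitrary Characteristic}\label{sec:aut}

From now on $X$ is as in Theorem \ref{main}. We first show that a cohomologically trivial automorphism is linear. The passage from an invariant polarization to a matrix is the usual one, as in \cite[\S4]{LP}.

\begin{proposition}\label{linear}
Suppose that $g\in\Aut(X)$ acts trivially on $H^n(X)$. Then it acts trivially on every $H^i(X)$. Moreover:
\begin{enumerate}[(i)]
\item if $m=1$, then $g$ is induced by a matrix $A\in\GL_{n+2}(K)$ which fixes the form $y^k-F$;
\item if $m\geq2$, then $g=g_A$ for some $A\in\GL_{n+1}(K)$ with $F\circ A=F$.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that $g^*h=h$ in $H^2(X)$. For $n=2$ this holds by assumption. For $n\geq3$, Lemma \ref{pic}(i) gives $g^*h=\beta h$. The number $\beta=(g^*h\cdot h^{n-1})/(h^n)$ is rational and positive, and $\beta^n=1$. So $\beta=1$.

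By Lemma \ref{pic}, it follows that $g$ acts trivially on all the cohomology and that $g^*\OO_X(1)\simeq\OO_X(1)$. If $m=1$, then (\ref{push}) shows that $x_0,\dots,x_n,y$ is a basis of $H^0(X,\OO_X(1))$. Thus $g$ is induced by a matrix, which we rescale to fix the equation of $X$.

If $m\geq2$, then $x_0,\dots,x_n$ is a basis. So $g$ lies over a projective transformation of $\PP^n$, which must preserve the branch divisor $D$. Represent it by a matrix $A$ with $F\circ A=F$. Then $g=g_A\tau^j=g_{\lambda^jA}$ for some $j$.
\end{proof}

The next estimate plays the role of the inequalities in \cite[\S2]{JL}.

\begin{lemma}\label{estimate}
Let $d\geq3$ and $N\geq3$, with $(d,N)\neq(3,3)$. If $r_1,\dots,r_s$ are integers with $0\leq r_i<N$ and $\sum r_i\leq N$, then $\sum|e(r_i)|<|e(N)|$.
\end{lemma}

\begin{proof}
The numbers $b_r=|e(r)|$ satisfy $b_0=0$ and $b_{r+1}=(d-1)b_r+(-1)^r$. In particular $b_1=1$, $b_2=d-2$ and $b_3=d^2-3d+3\geq3$. We have $b_3>2b_2$, and inductively $b_{r+1}\geq2b_r-1>\frac32b_r$ for $r\geq3$. So $b_r/r$ is strictly increasing for $r\geq2$. Also $b_3/3\geq b_1$, with equality only for $d=3$. Hence $b_r<r\,b_N/N$ for $1\leq r<N$, and the lemma follows by summing.
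\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertion over $\CC$ follows from the $l$-adic one by the comparison theorem. Let $g$ act trivially on $H^n(X)$, and choose $A$ as in Proposition \ref{linear}. Each $r_{\alpha,j}(M_A)$ is at most the dimension of the $\alpha$-eigenspace of $A$. Unless $A$ is scalar, these numbers are therefore smaller than the size of $A$.

\smallskip
\emph{The case $m=1$.} Apply Remark \ref{hyp} to the hypersurface $X\subset\PP^{n+1}$, once for $A$ and once for $\Id$. Here $M_A$ is a quotient of the space of linear forms on $\PP^{n+1}$. Since $L(g,X)=L(\Id,X)$, we get
\[
E(M_A)=e(n+2).
\]
Lemma \ref{estimate} with $N=n+2\geq4$ forces $A$ to be scalar. Hence $g=\Id$.

\smallskip
\emph{The case $m\geq2$.} Now $d\geq4$. By Lemma \ref{smooth}, Theorem \ref{trace} applies to $X$. The automorphisms $g=g_A$ and $g\tau=g_{\lambda A}$ agree on $R$, so
\[
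L(g,X)-L(g\tau,X)=k\bigl(E(M_A)-E(M_{\lambda A})\bigr).
\]
The left side does not change if we replace $g$ by the identity. Since $M_{\Id}=V$ and $M_{\lambda\Id}=0$, it follows that
\begin{equation}\label{final}
E(M_A)-E(M_{\lambda A})=e(n+1).
\end{equation}
As vector spaces, $M_A$ and $M_{\lambda A}$ are the cokernels of $A^m-1$ and $A^m-\zeta$ on $V$. The polynomials $t^m-1$ and $t^m-\zeta$ are coprime, so
\[
\dim M_A+\dim M_{\lambda A}\leq n+1.
\]
If $A$ were not scalar, then (\ref{final}) would contradict Lemma \ref{estimate}, applied with $N=n+1$ to the numbers $r_{\alpha,j}$ of both modules together. So $A$ is scalar. If $A^m\neq\Id$, the left side of (\ref{final}) is $0$ or $-e(n+1)$, which is impossible because $e(n+1)\neq0$. Therefore $A^m=\Id$, and $g_A$ is the identity.
\end{proof}

\end{document}
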